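# Black holes from preheating in full general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the canonical two-field preheating model in full general relativity found no black holes, and later work left open whether an oscillating inflaton collapses as dust does. We prove that this model is unstable to black hole formation. We first show, with no symmetry assumption, that smooth long-wavelength data posed at the end of inflation follow an exact dust spacetime through horizon entry and nonlinear collapse. The error is $O(\varepsilon^{1/2})$, where $\varepsilon$ is of the order of the initial Hubble radius divided by the wavelength. It follows that there are open sets of data, arbitrarily close to the homogeneous state, that develop trapped surfaces. The collapsing regions can hold any prescribed fraction, less than one, of the initial energy. We find their masses and locate the first trapped surface to within half an $e$-fold.

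## I. INTRODUCTION

After inflation the inflaton typically oscillates about a quadratic minimum, where two instabilities act. Parametric resonance amplifies the fields coupled to it [1], and gravity amplifies its own long-wavelength perturbations [2,3]. The second instability has long been proposed as a source of primordial black holes. That proposal treats the oscillating field as dust during a collapse that lies far outside perturbation theory.

Giblin and Tishue [4] tested the idea by evolving the $m^2\varphi^2+g^2\varphi^2\chi^2$ model in numerical relativity. Over about three $e$-folds they saw no collapse, and they concluded that nonlinear gravity tames the instabilities of the linear theory. Black holes have since appeared in simulations with a large seed in a second field [5] or with a derivative coupling [6]. For the oscillating field alone, Milligan *et al.* [7] found that wave effects oppose collapse. They could not determine a threshold, and they identified the validity of the fluid description as an open question. Recent three-dimensional studies of collapse in matter domination assume dust or particles from the outset [8].

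On the analytic side, Gonçalves and Moss [9] obtained dust from a formal WKB expansion in spherical symmetry, and Gonçalves [10] used it to predict collapse after inflation. These are the closest precursors of our work, but they do not bound the difference between the expansion and a true solution. Yu [11] proved that a massive field can form trapped surfaces, starting from a homogeneous ball that is already contracting. Andréasson and Rein [12] proved collapse for a collisionless gas close to dust. Fluid limits of the Klein–Gordon equation have been established without dynamical gravity [13], and Huneau and Luk list the gravitating case as an open problem [14, Problem 8.15].

Our goal is to follow an expanding, nearly homogeneous universe from the end of inflation to the formation of black holes, with every error controlled. Theorem 1 establishes the dust limit without symmetry. Theorem 2 shows that no positive amplitude lies below all collapsing perturbations. Both concern classical data that are smooth on the long scale. They do not include the short-wavelength vacuum noise that fragments the inflaton in Ref. [4].

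Section II presents the model in three gravitational regimes. Section III specifies the initial data and states a stability estimate. We prove the theorems in Sec. IV and discuss them in Sec. V. Appendix A derives the evolution equations and Appendix B proves the estimate.

## II. MODEL

We measure lengths in units of the inverse inflaton mass $m^{-1}$, and fields in units of the reduced Planck mass $M_{\rm pl}$. Space is a three-torus. The two minimally coupled fields have potential

$$V=W(\varphi)+\tfrac12g^2\varphi^2\chi^2,\qquad W=\tfrac12\varphi^2+O(\varphi^4),\tag{1}$$

with $W$ smooth. Here $g$ is the usual coupling multiplied by $M_{\rm pl}/m$, and we assume $g\ge1$. The model of Ref. [4] has $W=\varphi^2/2$ and $g\simeq100$. Single-field models are included by setting $\chi\equiv0$.

### A. The FLRW limit

Inflation ends at $t=1$. We fix a flat Friedmann–Lemaître–Robertson–Walker (FLRW) solution with $\chi=0$ and $H>0$, in which $\varphi_b$ and $\Pi_b=\dot\varphi_b$ tend to zero. Its asymptotics are known for the quadratic potential [15], and the derivation is short.

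Write $(\varphi_b,\Pi_b)=r_b(\sin\psi,\cos\psi)$. Then $6H^2=r_b^2+O(r_b^4)$ and

$$\dot\psi=1+\tfrac32H\sin2\psi+O(r_b^2),\qquad \partial_t(1/H)=3\cos^2\psi+O(r_b^2).$$

Thus $\dot\psi\to1$ and $tH\to2/3$. The combination $\tilde\theta=3H+\frac34\varphi_b\Pi_b$ obeys $\partial_t\tilde\theta=-\tilde\theta^2/2+O(t^{-4})$, so $1/\tilde\theta=t/2+O(1)$. Integrating $H\sin2\psi$ by parts, and normalizing the scale factor, we obtain

$$tH=\tfrac23+O(t^{-1}),\quad a=t^{2/3}[1+O(t^{-1})],\quad \psi=t+\psi_\infty+O(t^{-1}).\tag{2}$$

With $D=t\partial_t$, the functions $(u_b,v_b)=t(\varphi_b,\Pi_b)$ satisfy

$$u_b^2+v_b^2=\tfrac83+O(t^{-1}),\quad Du_b=tv_b+O(1),\quad Dv_b=-tu_b+O(1).\tag{3}$$

### B. Fully nonlinear gravity

We use synchronous coordinates, $ds^2=-dt^2+\gamma_{ij}dx^idx^j$, and a parallel-transported orthonormal frame $e_i=E_i{}^j\partial_j$, following Fournodavlos and Smulevici [16]. Let $K$ be the frame components of $\frac12\partial_t\gamma$, so that $K=HI$ in FLRW. Let

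$$\theta={\rm tr}K,\qquad \Sigma=K-\tfrac13\theta I,\qquad N_{ic}=\tfrac12\epsilon_{cjb}\Gamma_{ijb},$$

where $\Gamma_{ijb}$ are the spatial connection coefficients. For the matter we set

$$\Pi=\dot\varphi,\quad p_i=e_i\varphi,\quad \varpi=\dot\chi,\quad q_i=e_i\chi,$$
$$S=\Pi^2+\varpi^2+|p|^2+|q|^2,\quad \rho=\tfrac12S+V,\quad J=\Pi p+\varpi q.$$

Define $({\rm curl}F)_{ic}=\epsilon_{ijb}e_jF_{bc}$ and $(\epsilon J)_{ic}=\epsilon_{icd}J_d$. A star denotes a bilinear expression with constant coefficients. Every solution of Einstein's equations satisfies (Appendix A)

$$\begin{aligned}
\dot E&=-KE,\\
\dot N&={\rm curl}K-KN+N*\Sigma-\epsilon J,\\
\dot K&=-{\rm curl}N+N*N-\theta\Sigma-\tfrac12(|\Sigma|^2+S)I+p\otimes p+q\otimes q,\\
\dot\theta&=-\tfrac13\theta^2-|\Sigma|^2-\Pi^2-\varpi^2+V,\\
\dot\Pi&=e_ip_i+N*p-\theta\Pi-V_\varphi,\qquad \dot p_i=e_i\Pi-K_{ij}p_j,\qquad\dot\varphi=\Pi,\\
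\dot\varpi&=e_iq_i+N*q-\theta\varpi-V_\chi,\qquad \dot q_i=e_i\varpi-K_{ij}q_j,\qquad\dot\chi=\varpi.
\end{aligned}\tag{4}$$

This system is symmetric hyperbolic. In the estimates we treat $\theta$ as an independent unknown, because its equation contains no spatial derivatives.

With $R$ the scalar curvature of $\gamma$, the Hamiltonian constraint is

$$R+\tfrac23\theta^2-|\Sigma|^2=2\rho.\tag{5}$$

Combining it with the $\theta$ and $\Pi$ equations gives an exact identity for $\tilde\theta=\theta+\frac34\varphi\Pi$:

$$\begin{aligned}\partial_t\tilde\theta+\tfrac12\tilde\theta^2+\tfrac14R={}&\tfrac9{32}\varphi^2\Pi^2+\tfrac14(|p|^2+|q|^2)\\&+\tfrac34\left(2W-\varphi W'+\varphi\,{\rm div}\,p-|\Sigma|^2-\varpi^2\right).\end{aligned}\tag{6}$$

The leading oscillating pressure has cancelled from Eq. (6).

### C. The dust limit

Comoving irrotational dust obeys Eq. (5) and the first four lines of Eq. (4), with $p=q=0$, $\Pi^2+\varpi^2\to\rho_d$ and $V\to\rho_d/2$. It also obeys

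$$\dot\rho_d=-\theta_d\rho_d,\qquad \dot\theta_d+\tfrac12\theta_d^2+\tfrac14R_d=-\tfrac34|\Sigma_d|^2.\tag{7}$$

Consider a smooth dust spacetime $-d\tau^2+\gamma_d$ on $0<\tau\le T$. We call it a *growing-mode solution with seed $h$* if $\tau^{-4/3}\gamma_d$ is a smooth function of $(\tau^{2/3},x)$ up to $\tau=0$, where it equals the Riemannian metric $h$. This is the usual long-wavelength form [17]. The seed need not be symmetric or nearly flat, and the density contrast at time $T$ may be arbitrarily large.

We enlarge this spacetime by the factor $\varepsilon^{-3}$, so that $t=\tau/\varepsilon^3$, and define

$$\eta=\varepsilon t^{1/3}=\tau^{1/3}.$$

Up to a constant, $\eta$ is the Hubble radius divided by the wavelength.

Let $E_h=h^{-1/2}$, and let $N_h$ be the connection of this frame. The equation for $tE_d/\eta$ is a regular ordinary differential equation in $\eta^2$, which we solve with initial value $E_h$. The definition and Eq. (5) then give, in every $C^k$ norm,

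$$\tfrac t\eta(E_d,N_d)=(E_h,N_h)+O(\eta^2),\quad tK_d=\tfrac23I+O(\eta^2),\quad t^2\rho_d=\tfrac43+O(\eta^2).\tag{8}$$

By Eqs. (7) and (8), $t^2\rho_d$ has a positive lower bound.

## III. ANALYTIC METHOD

### A. Initial conditions

Let $\|\cdot\|_s$ be the $H^s$ norm on the fixed coordinate torus. Given a seed $h$ and a constant $M$, we call smooth data at $t=1$ *admissible* if they solve the constraints and

$$\begin{gathered}
\gamma=a(1)^2\varepsilon^{-2}h',\qquad \|h'-h\|_9\le\sigma,\\
\|(K-HI,\ \varphi-\varphi_b,\ \Pi-\Pi_b)\|_7\le M\varepsilon^2,\qquad \|(\chi,\varpi)\|_7\le M\varepsilon^{3/2}.
\end{gathered}\tag{9}$$

The initial frame is $\varepsilon E_{h'}/a(1)$. The power $\varepsilon^2$ is that of an adiabatic growing mode. The power $\varepsilon^{3/2}$ is that of the long modes of a field that was heavy during inflation [18].

Admissible data can be written down exactly. For any smooth $h'$ and $\chi_1$, take $K=HI$, $\varphi=\varphi_b$, $\varpi=0$, $\chi=\varepsilon^{3/2}\chi_1$ and

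$$\Pi={\rm sgn}(\Pi_b)\sqrt{\Pi_b^2+R-|q|^2-g^2\varphi_b^2\chi^2}.\tag{10}$$

Both sides of the momentum constraint vanish, and Eq. (10) solves Eq. (5). Since $\Pi_b\ne0$ at the end of inflation and $R=O(\varepsilon^2)$, Eq. (9) holds for suitable $M$ and all small $\varepsilon$.

### B. Rescaled variables and stability

We factor the expected growth out of each variable:

$$\begin{aligned}
X&=(\xi,u,v,P)=\frac t{\eta^2}\,(\theta-3H,\ \varphi-\varphi_b,\ \Pi-\Pi_b,\ p),\\
Y&=(\kappa,n,f)=\frac t\eta\,(K-HI,\ N,\ E),\\
Z&=(w,y,Q)=\frac{t^{1/2}}\eta\,(\chi,\ t\varpi,\ tq).
\end{aligned}\tag{11}$$

Let $U=(X,Y,Z)$ and $\nabla_i=f_i{}^j\partial_j$, and let $\nabla\times$ be the curl formed with $\nabla_i$. Substituting in Eq. (4) and using Eq. (2) gives

$$\begin{aligned}
D\xi&=-\xi-2v_bv+u_bu-|\kappa|^2+\mathcal O,\\
Du&=\tfrac13u+tv,\\
Dv&=-\tfrac53v-tu-v_b\xi+\eta\nabla\!\cdot\!P-g^2u_bw^2+\mathcal O,\\
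DP&=-\tfrac13P+\eta\nabla v+\mathcal O,\\
D\kappa&=-\tfrac43\kappa-\eta\nabla\!\times\!n+\mathcal O,\qquad Dn=\eta\nabla\!\times\!\kappa+\mathcal O,\qquad Df=\mathcal O,\\
Dw&=\tfrac16w+y,\\
Dy&=-\tfrac56y+\eta\nabla\!\cdot\!Q-g^2u_b^2w+\mathcal O,\\
DQ&=\tfrac12Q+\eta\nabla y+\mathcal O.
\end{aligned}\tag{12}$$

Each $\mathcal O$ has the form $(\eta+t^{-1})F(t,\eta,U)$. The function $F$ contains no derivatives of $U$. It is bounded, together with all its $U$-derivatives, uniformly for $t\ge1$ and bounded $(\eta,U)$. The anharmonic part of $W$ contributes only to $\mathcal O$, since $W''-1=O(\varphi^2)=O(t^{-2})$. The definitions of $p$ and $q$ become

$$P=(\eta/t)\nabla u,\qquad Q=\eta\nabla w.\tag{13}$$

So far $\varepsilon$ is only a weight, and these equations hold for any value of it.

**Lemma.** *Let $s\ge3$ be an integer, and suppose $\eta\le L$ on $[t_a,t_b]\subset[1,\infty)$. Let $\bar U$ be a smooth reference configuration that satisfies Eq. (13) and*

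$$\|\bar U\|_{s+1}\le L,\qquad \|\bar\kappa\|_s\le L\eta,\qquad \bar Z=0.$$

*Let $\mathcal R$ be its residual in Eq. (12). There are constants $C,c_0>0$, depending only on $s$, $L$, the potential and the background, with the following property. If smooth data at $t_a$ solve the constraints and*

$$d\equiv\|U-\bar U\|_s(t_a)+\int_{t_a}^{t_b}\|\mathcal R\|_s\,\frac{dt}t\le c_0,$$

*then their development exists in synchronous coordinates up to $t_b$, and $\|U-\bar U\|_s\le Cd$ throughout.*

The proof is in Appendix B. The constant $C$ is independent of the number of oscillations, which will be of order $\varepsilon^{-3}$.

## IV. RESULTS

We first show that the oscillating field gravitates as dust, also in the nonlinear regime.

**Theorem 1.** *Fix $M$ and a growing-mode dust solution on $(0,T]$ with seed $h$. There are $C,c>0$ such that, if $\Delta\equiv\varepsilon^{1/2}+\sigma\le c$, all admissible data have a smooth development in synchronous coordinates for $1\le t\le T\varepsilon^{-3}$. For $t\le\varepsilon^{-3/2}$ we have $t\|K-HI\|_3\le C\varepsilon$. For $\varepsilon^{-3/2}\le t\le T\varepsilon^{-3}$,*

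$$\frac t\eta\,\|(E-E_d,\,N-N_d,\,K-K_d)\|_3+\frac{t^2}{\eta^2}\,\|\rho-\rho_d\|_3\le C\Delta.\tag{14}$$

*Proof.* We divide the evolution at $t_1=\varepsilon^{-3/2}$, when $\eta^2=\varepsilon$. All constants below are independent of $\varepsilon$, $\sigma$ and $t$.

*Step 1: outside the horizon.* On $[1,t_1]$ take as reference the homogeneous matter fields, with

$$\bar K=HI,\qquad \bar\theta=3H,\qquad (\bar E,\bar N)=(\varepsilon/a)(E_{h'},N_{h'}).$$

This solves every line of Eq. (4) except the $K$ equation. There the residual is the spatial Einstein tensor, of size $O(\varepsilon^2t^{-4/3})$ in $H^6$.

Apply the Lemma with $s=6$, using the weight $\eta'=\varepsilon^{1/2}t^{1/3}\le1$ in place of $\eta$. The rescaled variables are then $(\varepsilon X,\varepsilon^{1/2}Y,\varepsilon^{1/2}Z)$. By Eq. (9), their initial difference from the reference is $O(\varepsilon)$. The rescaled residual is $O(\varepsilon^{3/2}t^{1/3})$, whose integral against $dt/t$ is also $O(\varepsilon)$.

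The solution therefore reaches $t_1$. In the original variables it satisfies, in $H^6$,

$$X=O(1),\qquad \kappa,Z=O(\varepsilon^{1/2}),\qquad (f,n)=\frac{t^{2/3}}a(E_{h'},N_{h'})+O(\varepsilon^{1/2}).\tag{15}$$

This gives the stated bound on $K-HI$.

*Step 2: matching the growing mode.* Equation (15) bounds $X$ but does not determine it. We do that with the constraint, working in $H^5$. From Eq. (15),

$$t^2R=\eta^2\left[R_{h'}+O(\varepsilon^{1/2}+t^{-1})\right],$$

and $t^2$ times the right side of Eq. (6) is $O(t^{-2}+\varepsilon^{1/2}\eta^2)$. The quantity $z=t\tilde\theta-2$ is $O(t^{-1}+\eta^2)$. Hence

$$\partial_t(tz)=-\tfrac12z^2+t^2\left(\partial_t\tilde\theta+\tfrac12\tilde\theta^2\right)=-\tfrac14\eta^2R_{h'}+O(t^{-2}+\varepsilon^{1/2}\eta^2).$$

Integrating from $1$ to $t_1$, and using $t(\tilde\theta-\theta)=O(t^{-1})$, we find

$$t_1\theta(t_1)=2-\tfrac3{20}\,\varepsilon R_{h'}+O(\varepsilon^{3/2}).$$

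The same calculation for Eq. (7), integrated from $t=0$, gives $t\theta_d=2-\frac3{20}\eta^2R_h+O(\eta^4)$.

At $t_1$, therefore, both $t(\theta-\theta_d)$ and $t^2(R-R_d)$ are $O(\varepsilon\Delta)$. The quantities $t^2|\Sigma|^2$, $t^2|\Sigma_d|^2$ and $t^2(2\rho-\varphi^2-\Pi^2)$ are all $O(\varepsilon^2)$. Subtracting the two Hamiltonian constraints, we conclude that at $t_1$

$$t(\theta-\theta_d)=O(\varepsilon\Delta),\qquad t^2(\varphi^2+\Pi^2-2\rho_d)=O(\varepsilon\Delta).\tag{16}$$

Define the phase $\vartheta(x)$ by writing, at $t_1$,

$$(\varphi,\Pi)=\sqrt{\varphi^2+\Pi^2}\,\big(\sin(t_1+\vartheta),\ \cos(t_1+\vartheta)\big).$$

By Eqs. (2), (3) and (15), we can take $\vartheta=\psi_\infty+O(\varepsilon)$ in $H^6$.

*Step 3: horizon entry and collapse.* On $[t_1,T\varepsilon^{-3}]$ we use a WKB reference, similar to that of Ref. [9]. With $B=\sqrt{2\rho_d}$, set

$$\begin{gathered}
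\bar\varphi=B\sin(t+\vartheta),\quad \bar\Pi=\partial_t\bar\varphi,\quad \bar p_i=\bar e_i\bar\varphi,\quad \bar Z=0,\\
\bar E=E_d,\quad \bar N=N_d,\quad \bar K=K_d-\tfrac14\bar\varphi\bar\Pi I,\quad \bar\theta=\theta_d-\tfrac34\bar\varphi\bar\Pi.
\end{gathered}\tag{17}$$

On this interval $t^{-1}\le\varepsilon^{1/2}\eta^2$ and $\varepsilon\le\eta^2$. Equations (2) and (8) then show that the reference meets the hypotheses of the Lemma with $s=3$.

Its residual in every line of Eq. (4) is $O(t^{-3})$ in $H^3$. To see this, note that $B=O(t^{-1})$, $2\dot B+\theta_dB=0$, $\ddot B=O(t^{-3})$, $\bar p=O(t^{-2})$ and $\bar\Sigma=\Sigma_d$. In the $\Pi$ equation the terms of order $t^{-1}$ cancel directly, and those of order $t^{-2}$ sum to $(2\dot B+\theta_dB)\cos(t+\vartheta)=0$. Next,

$$\partial_t(\bar\varphi\bar\Pi)=\bar\Pi^2-\bar\varphi^2+O(t^{-3}),\qquad \bar\Pi^2+\bar\varphi^2=2\rho_d+O(t^{-3}).$$

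Up to $O(t^{-3})$, the scalar-field sources in the $K$ and $\theta$ equations exceed the dust sources by

$$\tfrac12(\rho_d-\bar\Pi^2)I=-\tfrac14(\bar\Pi^2-\bar\varphi^2)I,\qquad \tfrac12\rho_d-\bar\Pi^2+\tfrac12\bar\varphi^2=-\tfrac34(\bar\Pi^2-\bar\varphi^2).$$

These are the time derivatives of the corrections in Eq. (17). Every remaining term contains an $O(t^{-2})$ factor, such as $\bar\varphi\bar\Pi$ or $\bar p$, multiplied by an $O(t^{-1})$ coefficient or acted on by $\bar e_i=O(t^{-1})$.

After rescaling, $\|\mathcal R\|_3\le C/(t\eta^2)$. Its integral against $dt/t$ is $O(1/(t_1\varepsilon))=O(\varepsilon^{1/2})$.

At $t_1$, Eq. (16) and the choice of $\vartheta$ show that $\xi$, $u$ and $v$ differ from the reference by $O(\Delta)$. Equation (13) gives the same for $P$, and Eqs. (8) and (15) give it for $Y$ and $Z$. The Lemma now yields existence up to $T\varepsilon^{-3}$, with $\|U-\bar U\|_3\le C\Delta$. Undoing the rescaling gives Eq. (14). ∎

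We now choose a seed that collapses. Take finitely many disjoint closed round balls $\mathcal B_j$ of radii $r_j$ in the flat torus, and enlarge them slightly while keeping them disjoint. Let $\beta$ be a smooth function that equals one on each $\mathcal B_j$, is radial and nonincreasing in each enlarged ball, and vanishes near their boundaries and outside them. Put $k=A\beta$, with $A>0$ small enough that $kr^2<1$. Define

$$h_A=\frac{dr^2}{1-kr^2}+r^2d\Omega^2\tag{18}$$

in each enlarged ball, and let $h_A$ be flat elsewhere. Finally, set

$$t_c=\frac{4\pi}{9A^{3/2}\varepsilon^3}.$$

A closed spacelike surface is *trapped* if both of its future null expansions $\theta_\pm$ are negative.

**Theorem 2.** *Fix the balls, $\beta$, $A$, $M$ and $\mu\in(0,1)$. If $\varepsilon^{1/2}+\sigma$ is small enough, the future development of any admissible data with seed $h_A$ has the following properties.*

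1. *No closed trapped surface, of any shape, meets the region $1\le t\le(1-\mu)t_c/2$.*
2. *On some slice with $t<t_c$, each sphere $\partial\mathcal B_j$ is trapped and is enclosed by a marginally outer trapped surface.*
3. *On that slice the Hawking mass of $\partial\mathcal B_j$ is within a factor $1\pm\mu$ of*

$$M_j=\frac{16\pi}9\,\frac{r_j^3}{\varepsilon^3}\,\frac{M_{\rm pl}^2}m.$$

*Proof.* The dust solution with seed $h_A$ is Einstein–de Sitter outside the enlarged balls. Inside them it is the Lemaître–Tolman–Bondi metric [19],

$$\gamma_d=\frac{(\partial_r\varrho)^2dr^2}{1-kr^2}+\varrho^2d\Omega^2,\qquad \varrho=r\,\alpha(\tau,k(r)),\qquad \alpha_\tau^2=\frac4{9\alpha}-k,$$

where subscripts on $\alpha$ denote derivatives. In parametric form,

$$\alpha=\frac2{9k}(1-\cos\omega),\qquad \tau=\frac2{9k^{3/2}}(\omega-\sin\omega).$$

Thus $\tau^{-2/3}\alpha=1-\frac9{20}k\tau^{2/3}+\dots$ is a smooth function of $k\tau^{2/3}$. Since $k\le A$, we have $\alpha>0$ for $0<\tau<\tau_c\equiv\varepsilon^3t_c$, and $\alpha_\tau>0$ for $\tau<\tau_c/2$.

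No shells cross before $\tau_c$. Differentiating $\alpha_{\tau\tau}=-2/(9\alpha^2)$ gives $\alpha_{k\tau\tau}=4\alpha_k/(9\alpha^3)$. Both $\alpha_k$ and $\alpha_{k\tau}$ are negative at early times, so they stay negative. Because $k'\le0$,

$$\partial_r\varrho=\alpha+rk'\alpha_k\ge\alpha,\qquad \partial_\tau\partial_r\varrho\ge\alpha_\tau.\tag{19}$$

Hence this is a growing-mode solution on $(0,T]$ for every $T<\tau_c$.

Its round spheres have null expansions

$$\theta_\pm=\frac2\varrho\left(r\alpha_\tau\pm\sqrt{1-kr^2}\right)$$

and Hawking mass $16\pi r^3/9$. The sphere $r=r_j$ is trapped once it is contracting and $\alpha<4r_j^2/9$. Since $\alpha(\tau,A)\to0$ as $\tau\to\tau_c$, we can fix $T\in(\tau_c/2,\tau_c)$ at which all these spheres are trapped. The boundaries of the enlarged balls have $\theta_+>0$ at all times.

Apply Theorem 1 with this $T$. After scaling lengths by $\varepsilon^3$, the metric and extrinsic curvature of the final slice are within $C\Delta$ of their dust values in $H^3\subset C^1$. The null expansions and Hawking mass of a fixed coordinate sphere are continuous in this norm. This proves trapping and statement 3, and it preserves $\theta_+>0$ on the outer spheres.

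A compact region of a slice with $\theta_+<0$ on its inner boundary and $\theta_+>0$ on its outer boundary contains a smooth marginally outer trapped surface separating the two [20]. This completes statement 2.

For statement 1, the eigenvalues of the dust extrinsic curvature are $\alpha_\tau/\alpha$ and $\partial_\tau\partial_r\varrho/\partial_r\varrho$. By Eqs. (8) and (19), $tK_d$ is uniformly positive definite for $\tau\le(1-\mu)\tau_c/2$. Since $tH$ is also bounded below, Theorem 1 gives $K>0$ throughout the stated region.

We finish with a minimum principle of the kind used in Ref. [21]. Suppose a closed spacelike surface $\mathcal S$ meets this region. At a minimum of $t$ on $\mathcal S$, the surface is tangent to the slice. Let $e$ be its unit normal within the slice. The null normals $\partial_t\pm e$ then have

$$\tfrac12(\theta_++\theta_-)=\nabla_{\mathcal S}^2t+{\rm tr}_{\mathcal S}K>0,$$

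where $\nabla^2_{\mathcal S}$ is the Laplacian of $\mathcal S$. So $\mathcal S$ is not trapped. ∎

As $A\to0$, the seed $h_A$ tends to the flat metric with all its derivatives. The data of Eq. (10) therefore give **arbitrarily small perturbations of the post-inflationary state that form black holes**. They need not be spherical, because the allowed range of $\sigma$ is independent of $\varepsilon$.

By the Vitali covering theorem, the balls can fill any fraction less than one of the torus. They then hold that fraction of the initial energy, up to $O(A+\sigma+\varepsilon^2)$. Penrose's theorem [22], applied on the universal cover, shows that these spacetimes are future null geodesically incomplete.

Theorem 2 also dates the collapse. The ball $\mathcal B_j$ enters the horizon when $aHr_j=\varepsilon$, that is, at $\tau\simeq(2r_j/3)^3$. Its dimensionless amplitude is $\mathcal A=Ar_j^2$. In the limit $\varepsilon,\sigma\to0$, the first trapped surface appears when the background scale factor satisfies

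$$\frac{(3\pi/4)^{2/3}}{\mathcal A}\le\frac a{a_{\rm entry}}\le\frac{(3\pi/2)^{2/3}}{\mathcal A}.\tag{20}$$

The constants, $1.77$ and $2.81$, are the familiar dust values for turnaround and collapse. They differ by $0.46$ $e$-folds, and here they bound the full scalar-field solution.

Finally, Theorem 1 gives a null result for perturbations of any shape. Take the flat seed and any $T$. For small $\varepsilon$ and $\sigma$ we have $K>0$, so no trapped surface forms before $T\varepsilon^{-3}$.

## V. DISCUSSION

We have shown that nonlinear gravity does not stabilize the long-wavelength instability of an oscillating inflaton. In the model of Ref. [4], and in every model of the form (1), black holes form from perturbations of arbitrarily small amplitude once the wavelength is long enough. The wave effects seen in Ref. [7] therefore cannot produce a threshold that is independent of wavelength and profile.

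Theorem 1 also shows that every growing-mode dust spacetime is a large-mass limit of Einstein–Klein–Gordon solutions, since the field has mass $\varepsilon^{-3}$ in the units of $\tau$. This answers part of the problem posed in Ref. [14].

Our results are consistent with the simulations of Ref. [4]. Those runs end by $t\simeq130\,m^{-1}$, when the scale factor has grown by a factor of about twenty. If Eq. (20) is extrapolated to their near-horizon modes, collapse in so short a time would need $\mathcal A$ of order $0.1$.

The theorems have four limitations.

- They exclude vacuum fluctuations with wavelengths near $m^{-1}$. The long modes of $\chi$ pass through the resonance, whose finite amplification is contained in $C$, but they never fragment the inflaton. We have not proved that collapse survives fragmentation.
- We have not computed how small $\varepsilon$ and $\sigma$ must be for given $A$ and $g$. Flat-topped profiles are also rare in a Gaussian field, and small-scale power is expected to halt their collapse at low amplitude [23]. We therefore make no claim about abundances.
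- As in numerical work, a black hole here means a trapped surface inside a marginally outer trapped one. We do not construct an event horizon.
- A cubic term in $W$ is not covered.

Following the collapse through a fully nonlinear resonance is the natural next problem.

## APPENDIX A: EVOLUTION EQUATIONS

Let $\mathsf D$ be the spatial covariant derivative and $\Gamma_{ijb}=\gamma(\mathsf D_{e_i}e_j,e_b)$. In a parallel-transported frame, the Gauss and Codazzi equations give [16, Sec. 2.1] $\dot E=-KE$ and

$$\dot K_{ij}+\theta K_{ij}=-R_{ij}+{}^{(4)}\!R_{ij},\qquad \dot\Gamma_{ijb}+K_{ic}\Gamma_{cjb}=\mathsf D_jK_{bi}-\mathsf D_bK_{ji}.$$

Einstein's equations give ${}^{(4)}\!R_{ij}=p_ip_j+q_iq_j+V\delta_{ij}$. The spatial Einstein tensor is the double dual of the spatial Riemann tensor, so

$$R_{ij}-\tfrac12R\delta_{ij}=({\rm curl}N)_{ij}+N*N.$$

Eliminating $R$ with Eq. (5) yields the $K$ equation in Eq. (4).

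The equation for $\Gamma$ reads $\dot N_{ic}+K_{id}N_{dc}=C_{ci}$, where $C_{ci}=\epsilon_{cjb}\mathsf D_jK_{bi}$. The momentum constraint, $\mathsf D_iK_{id}-\mathsf D_d\theta=J_d$, is equivalent to $C_{ci}-C_{ic}=\epsilon_{cid}J_d$. Moreover $C_{ic}=({\rm curl}K)_{ic}+N*\Sigma$, because the connection terms vanish on multiples of the identity. This yields the $N$ equation.

The remaining lines are the Raychaudhuri and Klein–Gordon equations, together with $[\partial_t,e_i]=-K_{ij}e_j$. The gravitational principal part is symmetric because

$$N\cdot{\rm curl}K-K\cdot{\rm curl}N=\epsilon_{ijb}\,e_j(N_{ic}K_{bc}).\tag{A1}$$

## APPENDIX B: PROOF OF THE LEMMA

We combine a Fuchsian energy estimate [24] with oscillatory corrections of the type used in averaging theory [25]. Write $\delta U=U-\bar U$, and work on an interval where $\|\delta U\|_s\le c_1\le1$, with $c_1$ chosen below. Call a term *harmless* if it is bounded by

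$$C(\eta+t^{-1})\|\delta U\|_s^2+C\|\delta U\|_s\|\mathcal R\|_s.$$

Subtract the equations for $\bar U$ from Eq. (12), and apply any spatial derivative of order at most $s$. Since $H^s$ is an algebra contained in $C^1$, the standard product and commutator estimates show that the following terms contribute harmlessly:

- differences of $\mathcal O$ terms, and the residual;
- the terms $\eta\,\delta f\,\partial\bar U$, and commutators of the derivative with $\eta\nabla$;
- the terms with $\eta\,\partial f$ that arise when $\eta\nabla$ is integrated by parts;
- the term $2\bar\kappa\cdot\delta\kappa$, because $\bar\kappa=O(\eta)$.

The only other nonlinear terms are $|\delta\kappa|^2$ and $g^2u_bw^2$. They contribute at most

$$C\|\delta U\|_s\left(\|\delta\kappa\|_s^2+\|w\|_s^2\right).\tag{B1}$$

In the energy identities below, $\xi,u,\dots$ denote the differentiated components of $\delta U$. They obey Eq. (13) up to errors of size $C\eta\|\delta U\|_s$ in $L^2$. We write $\simeq$ for equality after spatial integration, up to harmless terms and terms bounded by (B1). Integration by parts and Eq. (13) give

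$$(\eta/t)\,u\nabla\!\cdot\!P\simeq-|P|^2,\qquad \eta\,w\nabla\!\cdot\!Q\simeq-|Q|^2.\tag{B2}$$

*The inflaton.* Equations (3), (12) and (B2) give

$$\begin{aligned}
\tfrac12D(\xi^2+u^2+v^2+|P|^2)&\simeq-\xi^2+\xi(u_bu-3v_bv)+\tfrac13u^2-\tfrac53v^2-\tfrac13|P|^2,\\
D(uv/t)&\simeq v^2-u^2-|P|^2,\\
D(2v_b\xi u/t)&\simeq2\xi(v_bv-u_bu).
\end{aligned}$$

Define

$$\mathcal E_1=\tfrac12(\xi^2+u^2+v^2+|P|^2)+\frac{u(v+2v_b\xi)}t,\qquad \ell=u_bu+v_bv.$$

Adding the three lines,

$$D\mathcal E_1\simeq-\left(\xi+\tfrac12\ell\right)^2+\left[\tfrac14\ell^2-\tfrac23(u^2+v^2)\right]-\tfrac43|P|^2.$$

By the Cauchy–Schwarz inequality and Eq. (3), $\ell^2\le[\frac83+O(t^{-1})](u^2+v^2)$. The bracket is therefore nonpositive up to a harmless term. This inequality has no slack, because the weight $\eta^2$ in Eq. (11) is exactly the growth of the gravitational instability.

*The geometry.* For $\mathcal E_2=\frac12(|\kappa|^2+|n|^2+|f|^2)$, Eq. (A1) gives

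$$D\mathcal E_2\simeq-\tfrac43|\kappa|^2.$$

*The coupled field.* Put $\nu=4g^2/3$ and

$$\mathcal F=\tfrac12\left[y^2+|Q|^2+yw+(\nu+\tfrac13)w^2\right],$$

which is positive definite. Equations (12) and (B2) give

$$D\mathcal F\simeq-\tfrac13y^2-\left(\tfrac\nu3-\tfrac1{18}\right)w^2-(g^2u_b^2-\nu)\,w\left(y+\tfrac12w\right).$$

By Eq. (3),

$$g^2u_b^2-\nu=\tfrac12g^2(u_b^2-v_b^2)+O(t^{-1})=-\tfrac12g^2D(u_bv_b/t)+O(t^{-1}).$$

We therefore set

$$\mathcal E_3=\mathcal F-\frac{g^2u_bv_b}{2t}\,w\left(y+\tfrac12w\right).$$

When $D$ acts on $w(y+w/2)$ in the correction, the result is harmless by Eq. (B2) and the factor $1/t$. Hence

$$D\mathcal E_3\simeq-\tfrac13y^2-\left(\tfrac\nu3-\tfrac1{18}\right)w^2.$$

Since $g\ge1$, we have $\frac\nu3-\frac1{18}>\frac13$.

*Closing the estimate.* Let $\mathcal E$ be the sum of $\int(\mathcal E_1+\mathcal E_2+\mathcal E_3)\,d^3x$ over all derivatives of order at most $s$. There is a constant $t_0$, depending only on $g$ and the background, such that $\mathcal E$ is uniformly equivalent to $\|\delta U\|_s^2$ for $t\ge t_0$.

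Choose $c_1$ so small that (B1) is absorbed by the negative terms $-\frac43\|\delta\kappa\|_s^2-\frac13\|w\|_s^2$. Then

$$D\mathcal E\le C(\eta+t^{-1})\,\mathcal E+C\|\mathcal R\|_s\,\mathcal E^{1/2}.\tag{B3}$$

For $t\le t_0$ we omit the corrections proportional to $1/t$ from the energy. Every undifferentiated term is then harmless because $1\le t_0/t$, so Eq. (B3) holds there too. Since

$$\int_{t_a}^{t_b}(\eta+t^{-1})\,\frac{dt}t\le3L+1,$$

Grönwall's inequality gives $\|\delta U\|_s\le Cd$. Taking $Cc_0<c_1$ closes the continuity argument.

It remains to show that the solution exists. The local existence theorem for the Einstein–scalar equations, with Gaussian normal coordinates off a compact slice, provides a smooth synchronous solution for a short time. For fixed $\varepsilon$, an $H^s$ bound for the symmetric hyperbolic system (4) controls all higher Sobolev norms on finite time intervals. The frame stays invertible because $\dot E=-KE$. The solution thus extends smoothly to the endpoint of any interval on which the estimate holds, and it can be restarted there. It therefore reaches $t_b$. ∎
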